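\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Ad}{\mathrm{Ad}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}{Example}
\newtheorem{cor}{Corollary}

\title[Harmonic projective planes]{Harmonic projective planes in compact symmetric spaces, their canonical elements and their areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We adapt to the real projective plane the loop group classification of harmonic two-spheres due to Burstall and Guest and, for outer symmetric spaces, to Correia and Pacheco. We determine all the areas of branched minimal projective planes in every simply connected irreducible symmetric space of compact type. If such a space is neither $S^2$ nor the complex quadric $Q_3$, we show that every homotopy class of maps into it from a closed surface contains a harmonic map. For $\R P^2$ both exceptions are genuine. For spheres we answer a question of Karpukhin, and we prove that the dimension of the linear span of a minimal projective plane is a deformation invariant.
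\end{abstract}

\maketitle

\section{Introduction}

A harmonic map from the two-sphere into a compact Lie group $G$ is obtained by evaluating at $\lambda=-1$ an \emph{extended solution}, which is a holomorphic map $\Phi$ into the group $\Omega_\alg G$ of algebraic based loops \cite{Uh}. Burstall and Guest \cite{BG} classified these maps by letting $\Phi$ flow to a conjugacy class of homomorphisms $\gamma_\xi:S^1\to G$, and by multiplying $\Phi$ by a constant loop so that $\xi$ becomes a \emph{canonical element}. For a symmetric space with involution $\sigma$, one can take $\Phi$ invariant under a corresponding involution $T_\sigma$ of the loop group \cite{EMQ,GO}. Correia and Pacheco \cite{CP} observed that normalizing $\Phi$ replaces $\sigma$ by another involution $\tau$, which is determined by the value of the constant loop at $\lambda=-1$. They classified harmonic spheres in outer symmetric spaces by the pairs $(\xi,\tau)$, and gave a Weierstrass formula for each class.

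For the two-sphere the basic global questions have simple answers. In a compact symmetric space, every homotopy class contains a harmonic sphere and the areas are quantized \cite{BR}. In $S^n$ the possible areas were found by Calabi and Barbosa \cite{Ca,Ba}, and the harmonic spheres of a given area form a connected space for $n\geq3$ (see \cite{GO}).

Much less is known for the projective plane, whose non-constant harmonic maps are again the branched minimal immersions. The non-trivial class of maps $\R P^2\to S^2$ contains no harmonic map \cite{EW1,EL}. Ejiri \cite{Ej} proved that a full minimal projective plane in $S^{2m}$ can exist only for even $m$, and maps into $\C P^n$ were studied in \cite{BVW}. Gabdurakhmanov \cite{Ga} showed that in $S^4$ the area is an odd multiple of $2\pi$. Karpukhin \cite[\S2.1]{Ka} asked whether a similar statement holds in higher dimensions.

In the present paper we solve the area problem and the existence problem for harmonic maps of $\R P^2$ into every simply connected irreducible symmetric space $N$ of compact type. Such a space is a simply connected simple group $G$, or is Cartan embedded in one. We scale the metric so that the equator of a long root subgroup $SU(2)\subset G$ has area $1$. The areas which occur are then exactly those of Table \ref{table} (Theorem \ref{areas}).

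\begin{table}[!htb]
\begin{tabular}{|c|c|l|}
\hline
 & $N$ & areas\\ \hline
1 & $S^2$, $S^3$, $Q_3=Sp(2)/U(2)$ & none\\ \hline
2 & $S^n$, $4\leq n\leq 7$ & odd integers $\geq3$\\ \hline
3 & $S^n$, $n\geq8$ & $3,5,7$ and all integers $\geq9$\\ \hline
4 & $\C P^n$, $n\geq2$ & $2$ and all integers $\geq4$\\ \hline
5 & $\HH P^n$ ($n\geq2$), $\OO P^2$ & $3,4,5$ and all integers $\geq7$\\ \hline
6 & $Sp(n)$ ($n\geq2$), $G_p(\HH^{p+q})$ ($p,q\geq2$), & all integers $\geq3$\\
 & $SU(2n)/Sp(n)$ ($n\geq3$), $E_6/F_4$ & \\ \hline
7 & $Sp(n)/U(n)$, $n\geq3$ & all integers $\geq4$\\ \hline
8 & all other spaces & all integers $\geq2$\\ \hline
\end{tabular}
\vspace{.05in}
\caption{Areas of branched minimal projective planes.}\label{table}
\end{table}

Every homotopy class of maps $\R P^2\to N$ contains a harmonic map unless $N$ is $S^2$ or $Q_3$. Outside these two targets the same holds for every closed surface with any conformal structure (Theorem \ref{exist}). Theorem \ref{spheres} lists the areas of the full minimal projective planes in each $S^{2m}$, which answers Karpukhin's question. It also shows that $m$ cannot change under deformations. Thus, in contrast with the two-sphere, the space of harmonic maps $\R P^2\to S^n$ of a given area can have arbitrarily many components. We do not determine the exact number of components, nor do we treat other surfaces in $S^2$ and $Q_3$.

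The method is that of \cite{CP}, applied to a second involution $R$ of the loop group, which comes from the antipodal map. A positivity argument shows that there is exactly one constant loop which makes an extended solution $R$-invariant (Theorem \ref{norm}). So the pair $(\xi,\tau)$ is now an invariant of the harmonic map, and $\xi$ is automatically canonical. The gaps in Table \ref{table} come from the restrictions on this pair (Sections \ref{canon}, \ref{pairs} and \ref{rankone}). Most of the areas which occur are produced by the Weierstrass formula for $T_\tau$-invariant solutions (Section \ref{weier}). The basic example is the outer symmetric space $SU(3)/SO(3)$.

\section{Groups of algebraic loops}\label{loops}

We first fix notation and recall some facts from \cite{BG,CP,PS}. Let $G\subset U(n)$ be a compact connected group with Lie algebra $\g$ and identity $e$. For $\xi\in\g$ with $\exp2\pi\xi=e$, put $\gamma_\xi(e^{\mathrm{i}t})=\exp t\xi$, and let $\Omega_\xi(G)$ be the conjugacy class of $\gamma_\xi$. Let $\g^\xi_j\subset\g^\C$ be the $j\mathrm{i}$-eigenspace of $\mathrm{ad}\,\xi$, and let $r(\xi)$ be the largest $j$ with $\g^\xi_j\neq0$. We regard roots as real forms, so that $\g_\alpha\subset\g^\xi_{\alpha(\xi)}$.

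The space $\Omega_\alg G=\Lambda_\alg G^\C/\Lambda^+_\alg G^\C$ is the union of the orbits $U_\xi(G)=\Lambda^+_\alg G^\C\cdot\gamma_\xi$. The rescalings $\lambda\mapsto t\lambda$, $0<t\leq1$, give the gradient flow of the energy of loops. Their limit as $t\to0$ is a holomorphic projection $u_\xi:U_\xi(G)\to\Omega_\xi(G)$. If $r(\xi)\leq2$, then
\begin{equation}\label{fibre}
b\mapsto\exp(\lambda b)\cdot\gamma_\xi\quad\mbox{is a bijection from $\g_2^\xi$ onto $u_\xi^{-1}(\gamma_\xi)$.}
\end{equation}

For a matrix $g(\lambda)$ of Laurent polynomials, put $g^\dagger(\lambda)=g(\bar\lambda)^*$ and $Rg(\lambda)=g(\lambda^{-1})$. Then $g$ is unitary on $S^1$ if and only if $g^\dagger=(Rg)^{-1}$. For an automorphism $\tau$ of $G$ with $\tau^2=1$, put $T_\tau\gamma(\lambda)=\tau(\gamma(-\lambda)\gamma(-1)^{-1})$. The involutions $R$ and $T_\tau$ of $\Omega_\alg G$ are induced by the automorphisms $g\mapsto(g^\dagger)^{-1}$ and $g(\lambda)\mapsto\tau(g(-\lambda))$ of $\Lambda_\alg G^\C$. Both automorphisms preserve $\Lambda^+_\alg G^\C$ and commute with the rescalings. Hence $R$ and $T_\tau$ commute with the flow.

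Let $G$ be simple and simply connected, and normalize the invariant inner product so that the coroots of long roots have $\langle\xi,\xi\rangle=2$. The \emph{degree} of a map $\Phi$ from a compact Riemann surface $\Sigma$ into $\Omega G$ is the integral over $\Sigma\times S^1$ of the pull-back of the generator of $H^3(G,\Z)$. It is also the degree of $\Phi^*\mathcal L$, where $\mathcal L$ is the basic ample line bundle. A homomorphism of simple groups multiplies degrees by its Dynkin index. We need two descriptions of $\mathcal L$.
\begin{enumerate}
\item[(D1)] On $\Omega_\xi(G)$, it is dual to the line bundle of lowest eigenvectors in the irreducible representation with extremal weight $-\langle\xi,\cdot\rangle$. The lowest eigenvalue of $-\mathrm{i}\xi$ there is $-\langle\xi,\xi\rangle$, and it is simple.
\item[(D2)] For $SU(n)$ and $Sp(n)$, let $H_+$ be the Hardy space of the standard representation. Then $\mathcal L^{-1}$ has fibre $\det(\gamma H_+/\lambda^lH_+)$ at $\gamma$, for large $l$.
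\end{enumerate}

The following lemma is the basis of our normalization.

\begin{lem}\label{root}
Let $\gamma\in\Omega_\alg G$ satisfy $R\gamma=\gamma^{-1}$ and $\gamma(-1)=e$. There is a unique $\delta\in\Omega_\alg G$ such that $\gamma=(R\delta)^{-1}\delta$. Among loops of bounded Laurent degree, $\delta$ depends continuously on $\gamma$.
\end{lem}

\begin{proof}
We have $\gamma^\dagger=\gamma$. So for $\lambda\in\R^*$ the matrix $\gamma(\lambda)$ is Hermitian and invertible. It is positive definite, because $\gamma(\pm1)=e$. A square matrix polynomial which is positive semidefinite on $\R$ equals $Q^\dagger Q$ for some square matrix polynomial $Q$ \cite{Ja}. Applying this to $\lambda^{2l}\gamma$, for large $l$, we get $\gamma=\delta^\dagger\delta$, where $\delta$ is a matrix of Laurent polynomials. It is invertible on $\C^*$, since $\gamma$ is. As $\delta(1)$ is unitary, we may assume $\delta(1)=e$.

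A Laurent polynomial which is bounded on $\R^*$ is constant. If $\delta_1$ is another such factor, then $\delta_1\delta^{-1}$ is unitary on $\R^*$, so $\delta_1=\delta$. Since $R\gamma=\gamma^{-1}$, we may take $\delta_1=(R\delta^\dagger)^{-1}$. Hence $\delta$ is unitary on $S^1$ and $\gamma=(R\delta)^{-1}\delta$.

The group $G$ is the stabilizer of a vector $v$ in some unitary representation $\rho$ of $U(n)$ \cite[Ch.~0, \S5]{Br}. On $\R^*$ we have $|\rho(\delta)v|^2=\langle\rho(\gamma)v,v\rangle=|v|^2$. So $\rho(\delta)v$ is constant, equal to $v$, and $\delta\in\Omega_\alg G$.

Finally, $\mathrm{tr}\,\delta^*\delta=\mathrm{tr}\,\gamma$ on $\R^*$. This bounds the Laurent degree and the coefficients of $\delta$ in terms of those of $\gamma$. Continuity then follows from uniqueness.
\end{proof}

\section{Harmonic projective planes in Lie groups}

\subsection{Extended solutions}
Let $\varphi:S^2\to G$ be harmonic, and let $\frac12\varphi^{-1}d\varphi=A'+A''$ be the type decomposition. An \emph{extended solution} of $\varphi$ is a map $\Phi:S^2\to\Omega G$ with
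$$\Phi^{-1}d\Phi=(1-\lambda^{-1})A'+(1-\lambda)A''.$$
It is unique up to left multiplication by a constant loop, and $\varphi\Phi_{-1}^{-1}$ is constant. If $\Phi$ equals $e$ at some point, then it is algebraic, with Laurent degree bounded in terms of $n$ \cite{Uh}. If $G$ is simple and simply connected, with the metric of the introduction, then the energy of $\varphi$ is $\deg\Phi$ \cite{Va,Se,BR}.

Let $\iota(z)=-1/\bar z$ be the antipodal map. We identify maps on $\R P^2$ with $\iota$-invariant maps on $S^2$. We write $E(\varphi)$ for the energy on $\R P^2$, which is also the area. An extended solution is \emph{real} if it is algebraic and $\Phi\circ\iota=R\Phi$. We use the same term on any compact Riemann surface $\Sigma$ with a free antiholomorphic involution $\iota$. For a real $\Phi$, the harmonic map $\Phi_{-1}$ descends to $\Sigma/\iota$.

\subsection{Normalization}

\begin{thm}\label{norm}
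Each harmonic map $\varphi:\R P^2\to G$ has a unique real extended solution $\Phi$. The element $c(\varphi)=\varphi\Phi_{-1}^{-1}\in G$, which we call the \emph{centre} of $\varphi$, depends continuously on $\varphi$ in the $C^1$ topology. If $G$ is simple and simply connected, then $E(\varphi)=\frac12\deg\Phi$ is an integer.
\end{thm}

\begin{proof}
Let $\Psi$ be the extended solution with $\Psi(0)=e$. Since $\iota^*$ interchanges $A'$ and $A''$, the map $R\Psi\circ\iota$ is also an extended solution of $\varphi$. So $R\Psi\circ\iota=\gamma\Psi$, with $\gamma=R\Psi(\infty)$. Applying this relation twice gives $R\gamma=\gamma^{-1}$. Evaluating it at $\lambda=-1$ gives $\gamma(-1)=e$. Now $\delta\Psi$ is real if and only if $(R\delta)\gamma=\delta$. Existence, uniqueness and continuity follow from Lemma \ref{root}.

As a map $S^2\times S^1\to G$, $\Phi$ is invariant under $(z,\lambda)\mapsto(\iota z,\lambda^{-1})$. This involution is free and preserves orientation. Hence $\deg\Phi$ is even.
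\end{proof}

\subsection{$S^1$-invariant extended solutions and canonical elements}\label{canon}
Let $\Phi$ be the real extended solution of a non-constant $\varphi$. By \cite{BG}, off a finite set $\Phi$ takes values in some $U_\xi(G)$, with $\xi\neq0$, and $\Phi^0=u_\xi\circ\Phi$ extends to an extended solution $S^2\to\Omega_\xi(G)$. It is real, since $R$ commutes with the flow. So we can write
$$\Phi^0(z)=\gamma_{\xi(z)},\qquad \xi(\iota z)=-\xi(z),$$
and we take $\xi=\xi(0)$. The map $\Phi^0$ is holomorphic and \emph{superhorizontal}, that is, tangent to $\g_1^{\xi(z)}$. Consequently, in any unitary representation, the $j\mathrm{i}$-eigenbundles $E_j$ of $\xi(z)$ give holomorphic bundles $E_{\leq j}$ with $\partial E_{\leq j}\subset E_{\leq j+1}$.

\begin{prop}\label{type}
\begin{enumerate}
\item[a)] Suppose that $\Phi^0$ takes values in $\Omega H$, for a closed connected subgroup $H$. Then $\xi\in[\mathfrak h,\mathfrak h]$. If we choose simple roots of $H$ for which $\xi$ is dominant, then each of them takes the value $0$ or $1$ on $\xi$. We say that $\xi$ is \emph{canonical in $H$}.
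\item[b)] If $G$ is simple and simply connected, then $E(\varphi)\geq\frac12\deg\Phi^0\geq\langle\xi,\xi\rangle$.
\item[c)] Suppose that a unitary representation has an invariant antilinear map $J$ with $J^2=\epsilon=\pm1$, and that the lowest eigenbundle $\ell$ of $\xi(z)$ has rank one. Then $(-1)^{\deg\ell}=\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
a) The elements $\xi(z)$ are conjugate in $H$. So their central component is constant and odd under $\iota$, hence zero. Suppose that $\alpha(\xi)\geq2$ for a simple root $\alpha$. Let $\mathfrak q(z)\supset\mathfrak h^\C\cap\g_{\leq0}^{\xi(z)}$ be the maximal parabolic subalgebra of $\mathfrak h^\C$ of type $\alpha$. It contains $\mathfrak h^\C\cap\g_1^{\xi(z)}$, so it is constant by superhorizontality. Then $\mathfrak q(z)=\mathfrak q(\iota z)$ also contains $\mathfrak h^\C\cap\g_{\geq0}^{\xi(z)}$, which is absurd.

b) The flow acts linearly in the projective embedding given by $\mathcal L$. So $\Phi^0$ is a linear projection of $\Phi$, and $\deg\Phi^0\leq\deg\Phi$. In the representation of (D1), let $v$ be a local holomorphic frame of the lowest eigenbundle $\ell$ near $0$. Let $w$ span $\ell(\infty)$. Since $\xi(\infty)=-\xi$, the vector $w$ has eigenvalue $+\langle\xi,\xi\rangle$ for $-\mathrm{i}\xi$. By superhorizontality, $v^{(j)}(0)\perp w$ for $j<2\langle\xi,\xi\rangle$. So $\langle\cdot,w\rangle$ is a non-zero holomorphic section of $\ell^{-1}$ vanishing to order at least $2\langle\xi,\xi\rangle$ at $0$.

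c) We have $J\ell(z)=\ell(\iota z)$. Let $f$ be a polynomial frame of $\ell$, of degree $d=-\deg\ell$ and without zeros. Then $\tilde f(z)=z^dJf(\iota z)$ is another one, so $\tilde f=\kappa f$ for a constant $\kappa$. Repeating the operation gives $(-1)^d\epsilon f=|\kappa|^2f$.
\end{proof}

For $Sp(n)$ we use the usual coordinates, in which $\langle\xi,\xi\rangle=2\sum\xi_i^2$. A canonical element with integer coordinates decreases by steps of $0$ or $1$ and ends in $0$. Suppose that $\xi=(1,\dots,1,0,\dots,0)$, with $a$ ones. By (D2), and by part c) applied to $\Lambda^a\C^{2n}$,
\begin{equation}\label{sp}
\tfrac12\deg\Phi^0=-\deg E_{-1}\equiv a\pmod 2.
\end{equation}

\begin{cor}\label{groups}
A non-constant harmonic map of $\R P^2$ into a simply connected simple group has $E\geq2$. In $Sp(n)$ it has $E\geq3$. There is none in $SU(2)$.
\end{cor}

\begin{proof}
The element $\xi$ is a non-zero element of the coroot lattice, so $\langle\xi,\xi\rangle\geq2$. In $Sp(n)$, either $\langle\xi,\xi\rangle\geq4$, or $\xi=(1,0,\dots,0)$ and \eqref{sp} applies. In $SU(2)$ the root is even on $\xi$, so $\xi$ cannot be canonical.
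\end{proof}

\section{Harmonic projective planes in symmetric spaces}

\subsection{Cartan embeddings}\label{cartan}
Let $G$ be simple and simply connected, and let $\sigma$ be an automorphism with $\sigma^2=1$. Its fixed group $G^\sigma$ is connected. Write $\g^\C=\mathfrak k_\sigma\oplus\mathfrak m_\sigma$ for its $\pm1$-eigenspaces. Following \cite{CP}, we realize symmetric spaces as components $N$ of $P^\sigma=\{g\mid\sigma(g)=g^{-1}\}$. These are totally geodesic. For $p\in P^\sigma$ we have $p^{-1}P^\sigma=P^{\sigma_p}$, where $\sigma_p=\Ad(p^{-1})\circ\sigma$. The component through $p$ is a copy of $G/G^{\sigma_p}$.

A \emph{unit sphere} in $N$ is a totally geodesic two-sphere of area $1$. For instance, $N$ contains one if, for some $p\in N$, the involution $\sigma_p$ acts as $-1$ on a pair $\g_{\pm\alpha}$ of long root spaces. We recall the following from \cite[Ch.~3]{BR} and \cite{He}. The group $\pi_2(N)$ is $\Z$ if $N$ is Hermitian, and is $\Z_2$ or $0$ otherwise. If it is non-zero, then $N$ contains unit spheres, and each of them generates $\pi_2(N)$. Among the spaces $G/G^\sigma$, it is zero exactly for
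\begin{equation}\label{list}
S^n\ (n\geq4),\quad G_p(\HH^{p+q}),\quad SU(2n)/Sp(n),\quad\OO P^2,\quad E_6/F_4.
\end{equation}
In these spaces the two-spheres of maximal curvature have area $2$, so there is no unit sphere.

\subsection{The pair $(\xi,\tau)$}\label{pairs}

\begin{thm}\label{pair}
Let $\varphi:\R P^2\to N\subset P^\sigma$ be harmonic and non-constant, with real extended solution $\Phi$ and centre $c$. Then $c\in P^\sigma$. With $\tau=\sigma_c$, the following hold.
\begin{enumerate}
\item[a)] $\Phi$ is $T_\tau$-invariant, $\Phi^0$ takes values in $\Omega G^\tau$, and $\xi$ is canonical in $G^\tau$.
\item[b)] The point $p=c\exp\pi\xi$ lies in $N$, and $\sigma_p=\Ad(\exp\pi\xi)\circ\tau$.
\item[c)] If $r(\xi)\leq2$ and $\g_2^\xi\subset\mathfrak k_\tau$, then $\Phi=\Phi^0$.
\end{enumerate}
\end{thm}

\begin{proof}
The map $\sigma(\Phi)$ is a real extended solution of $\sigma(\varphi)$. Differentiation shows that $c\,\Phi_{-\lambda}\varphi^{-1}=c\,\Phi_{-\lambda}\Phi_{-1}^{-1}c^{-1}$ is a real extended solution of $\varphi^{-1}$. As $\sigma(\varphi)=\varphi^{-1}$, the two coincide by Theorem \ref{norm}. At $\lambda=-1$ this reads $\sigma(c)^{-1}\varphi^{-1}=c\varphi^{-1}$, so $c\in P^\sigma$. For general $\lambda$ it reads $T_\tau\Phi=\Phi$.

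The flow preserves $T_\tau$-invariance, and a $T_\tau$-invariant homomorphism takes values in $G^\tau$. With Proposition \ref{type}, this gives a). Along the flow, the value at $\lambda=-1$ stays in the component $c^{-1}N$ of $P^\tau$, which gives b). By \eqref{fibre}, off a finite set $\Phi=\exp(\lambda b)\cdot\Phi^0$ with $b(z)\in\g_2^{\xi(z)}$. Invariance under $T_\tau$ means that $b\in\mathfrak m_\tau$, and c) follows.
\end{proof}

\begin{cor}\label{lower}
Let $\varphi:\R P^2\to N$ be harmonic and non-constant. If $N=Sp(n)/U(n)$, then $n\geq3$ and $E(\varphi)\geq4$. If $N$ is in the list \eqref{list}, then $E(\varphi)\geq3$.
\end{cor}

\begin{proof}
In the first case $P^\sigma$ is connected, being a translate of $\{g\mid g^2=-e\}$. So $G^\tau\cong U(n)$. Then $\xi$ is a non-zero canonical element of $\mathfrak{su}(n)$ with integer eigenvalues. This forces $n\geq3$ and $\langle\xi,\xi\rangle=2\sum\xi_i^2\geq4$.

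In the second case, suppose that $E(\varphi)=2$. Then $\xi$ is the coroot of a long root, whose root space is $\g_2^\xi$. The involutions $\tau$ and $\sigma_p$ agree on this line. It lies in $\mathfrak k_\tau$, since $N$ has no unit sphere. So $\xi$ is the coroot of a long root of a simple ideal of $\mathfrak k_\tau$, this ideal has Dynkin index one, and $\Phi^0$ takes values in the loops of the corresponding subgroup.

If the ideal is of type $C_l$, $l\geq1$, then $\frac12\deg\Phi^0$ is odd by \eqref{sp}. But it equals $2$ by Proposition \ref{type} b). Otherwise the ideal has a long root $\alpha$ with $\alpha(\xi)=1$. The corresponding $\mathfrak{su}(2)$ is conjugate to a long root subalgebra of $\g$, and $\sigma_p=-1$ on its root spaces. So $N$ contains a unit sphere, again a contradiction.
\end{proof}

\subsection{Weierstrass representation}\label{weier}
The coefficient $b$ in \eqref{fibre} is not constrained by the harmonic map equation \cite{BG,CP}. Its poles were used by Guest \cite{Gu} to control the energy of harmonic spheres. We need a real version of this.

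Let $\Sigma$ have genus $g$ and a free antiholomorphic involution $\iota$. Let $G$ be $SU(n)$ or $Sp(n)$, and let
$$\Phi^0=\lambda^{-1}\pi_{-1}+\pi_0+\lambda\pi_1$$
be a real extended solution on $\Sigma$. Here $\pi_j$ is the orthogonal projection onto $E_j$ in the standard representation. The spaces $\g_2^{\xi(z)}$ form a holomorphic subbundle $\g_2$ of $\mathrm{Hom}(E_{-1},E_1)$.

\begin{lem}\label{poles}
Let $\mathfrak l\subset\g_2$ be a holomorphic line bundle of non-negative degree, spanned at each point by an endomorphism of rank one. For each $j\geq2g$ there is a real extended solution $\Phi$ with $\deg\Phi=\deg\Phi^0+2j$.

Suppose also that $\Phi^0$ takes values in $\Omega G^\tau$ and that $\mathfrak l\subset\mathfrak m_\tau$. Then $\Phi_{-1}$ and $\Phi^0_{-1}$ map $\Sigma/\iota$ into the same component $N$ of $P^\tau$. Moreover $\Phi_{-1}$ is homotopic in $N$ to the map obtained from $\Phi^0_{-1}$ by attaching $j$ unit spheres.
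\end{lem}

\begin{proof}
By Riemann--Roch, $\mathfrak l$ has a meromorphic section $b_1$ with exactly $j$ poles, all simple, and no two of them interchanged by $\iota$. Put $b=b_1-b_1^*\circ\iota$. This is a meromorphic section of $\g_2$ with $b\circ\iota=-b^*$. It has $2j$ simple poles, with residues of rank one.

Put $\Phi=\exp(\lambda b)\cdot\Phi^0$. Then
$$W=\Phi H_+=\{\lambda^{-1}v+bv\mid v\in E_{-1}\}+E_{\leq0}+\lambda H_+.$$
The bundle $W$ extends holomorphically across the poles and satisfies $\lambda\partial W\subset W$. So $\Phi$ is an extended solution \cite{Se}. The graph of $b$ is isomorphic to $E_{-1}$ with its degree lowered by $2j$, so (D2) gives the degree of $\Phi$.

The loop $\Phi$ is the identity on $E_0$. On $E_{-1}\oplus E_1$ it is
$$(\lambda^{-1}\pi_{-1}+\pi_1)(\pi_Y+\lambda\pi_Y^\perp),$$
where $Y$ is the graph of $b$. The involution $\iota$ interchanges $E_{-1}$ and $E_1$. Since $b\circ\iota=-b^*$, it also interchanges $Y$ and its orthogonal complement in $E_{-1}\oplus E_1$. Hence $\Phi$ is real.

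Under the additional hypotheses $b$ lies in $\mathfrak m_\tau$, so $\Phi$ is $T_\tau$-invariant. Replace $b$ by $tb$ and let $t>0$ tend to $0$. Away from the poles, the maps converge to $\Phi^0_{-1}$. Near a pole $z_0$ with residue $X$, they converge after rescaling to the sphere
$$\beta\in\C\cup\{\infty\}\mapsto\big(\exp(\lambda\beta X)\cdot\Phi^0(z_0)\big)(-1).$$
On the intermediate annulus $tb$ is small. By the formula for $\Phi$, this sphere is a translate of the equator of a long root $SU(2)$. There are $j$ poles in $\Sigma/\iota$, and the last claim follows.
\end{proof}

By a theorem of Witt \cite{Wi}, there is a holomorphic map $a:\Sigma\to S^2\subset\R^3$ with $a\circ\iota=-a$. For $\Sigma=S^2$ we take the identity. Let $\Phi^a(z)$ be the loop of rotations about the axis $a(z)$. With the appropriate sense of rotation, this is a real extended solution in $SO(3)$.

\begin{eg}\label{wu}
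Let $G=SU(3)$, let $\tau$ be complex conjugation, and let $\Phi^0=\Phi^a$. Then $P^\tau=SU(3)/SO(3)$. The line bundle $\mathfrak l=\g_2$ consists of symmetric matrices, so it lies in $\mathfrak m_\tau$. On $S^2$, the bundle $E_{-1}$ is a conic and $\deg\Phi^0=4$. So all the integers $\geq2$ occur as areas in $SU(3)/SO(3)$.
\end{eg}

\begin{eg}\label{lag}
Let $G=Sp(3)$ and $G^\tau=U(3)$, so that $\C^6=\C^3\oplus\overline{\C^3}$. Let $\Phi^0$ be the image of $\Phi^a$. Under $\g^\C=S^2\C^6$ we have $\g_2=S^2E_1$ and $\mathfrak m_\tau=S^2\C^3\oplus S^2\overline{\C^3}$. Take $\mathfrak l=S^2(E_1\cap\C^3)$. On $S^2$ we have $\deg\Phi^0=8$. So all the integers $\geq4$ occur as areas in $Sp(3)/U(3)$.
\end{eg}

\begin{eg}\label{sp2}
Let $G=Sp(2)$, and let $E_{-1}$ be the twisted cubic which is the twistor lift of the Veronese surface $\R P^2\to S^4=\HH P^1$. Then $\deg\Phi^0=6$, and we take $\mathfrak l=\g_2$. So all the integers $\geq3$ occur as areas in $Sp(2)$.
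\end{eg}

\section{Spaces of rank one}\label{rankone}

\subsection{Spheres}
We recall the results of Calabi and Barbosa \cite{Ca,Ba}. A non-constant harmonic map $\varphi:S^2\to S^n$ spans a subspace $U\subset\R^{n+1}$ of odd dimension $2m+1$. Its $\bar z$-derivatives of orders $1,\dots,m$ span a holomorphic isotropic bundle $V$ of rank $m$, with
$$\partial V\perp\overline V,\qquad U^\C=V\oplus\C\varphi\oplus\overline V.$$
For the metric of curvature one the area is $4\pi d$, where $\deg V=-2d$ and $d\geq m(m+1)/2$. Conversely, let $V$ be such a bundle in $\C^{2m+1}$ which lies in no proper subspace. Then the oriented unit normal of $V\oplus\overline V$ is a full harmonic map. We call $d$ the \emph{harmonic degree}. For $n\geq4$, a map of $\R P^2$ has $E(\varphi)=d$ in our normalization.

\begin{thm}\label{spheres}
There is a full harmonic map $\R P^2\to S^{2m}$ of harmonic degree $d$ if and only if
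\begin{equation}\label{adm}
m\mbox{ is even},\qquad d\geq m(m+1)/2,\qquad d\equiv m/2\pmod2.
\end{equation}
Moreover, $m$ is locally constant on the space of harmonic maps $\R P^2\to S^n$. So the maps of harmonic degree $d$ form at least as many components as there are positive $m\leq n/2$ satisfying \eqref{adm}.
\end{thm}

\begin{proof}
If $\varphi\circ\iota=\varphi$, then $V\circ\iota=\overline V$. Interchanging $V$ and $\overline V$ multiplies the orientation of $V\oplus\overline V$ by $(-1)^m$. So $m$ is even, as in \cite{Ej}. The map
\begin{equation}\label{twist}
\Phi=\lambda^{-1}\pi_V+\pi^\perp_{V\oplus\overline V}+\lambda\pi_{\overline V}
\end{equation}
is a real extended solution of $1-2\pi_\varphi$, and its centre is $1-2\pi_U$. By Theorem \ref{norm}, $\dim U$ is locally constant.

Since $m$ is even, $\Phi$ lifts to $Spin(2m+1)$. In the spin representation, the lowest eigenbundle $\ell$ is the line of pure spinors of $V$. It satisfies $\ell^2\cong\det V$, so it has degree $-d$. This representation has an invariant antilinear map with square $(-1)^{m(m+1)/2}$. By Proposition \ref{type} c), $d\equiv m(m+1)/2\equiv m/2\pmod 2$.

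For the converse we use equivariant curves, as in \cite{Ba,Ej}. Write $d=m(m+1)/2+2j$. Put $\nu_i=i$ for $|i|<m$, and $\nu_{\pm m}=\pm(m+2j)$. The numbers $c_i=\prod_{l\neq i}(\nu_i-\nu_l)^{-1}$ satisfy $c_{-i}=c_i$. They have sign $(-1)^i=(-1)^{\nu_i}$, and $\sum c_i\nu_i^s=0$ for $0\leq s<2m$. Take a unitary basis $e_{-m},\dots,e_m$ of $\C^{2m+1}$ with $\bar e_i=(-1)^ie_{-i}$, and put
$$f(z)=\sum_i|c_i|^{1/2}z^{\nu_i}e_i.$$
Then $f\circ\iota=\bar f$. The bilinear product $(f(x),f(y))=\sum c_i(y/x)^{\nu_i}$ vanishes to order $2m$ along $x=y$. So $V=\mathrm{span}\{f,\dots,f^{(m-1)}\}$ is isotropic, with $\partial V\perp\overline V$ and $V\circ\iota=\overline V$. Its Pl\"ucker coordinates are non-zero monomials, with exponents running from $-d$ to $d$ up to a common shift. Hence $\deg V=-2d$. As $m$ is even, the resulting full harmonic map is $\iota$-invariant.
\end{proof}

\subsection{Complex projective spaces}

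\begin{prop}\label{cp}
The area $2$ and all integer areas $\geq4$ occur in $\C P^2$.
\end{prop}

\begin{proof}
Let $f:\C\to\C^3$ be a polynomial of degree $d$ without zeros. Put $t=y\bar x$, and suppose that $(1+t)^2$ divides $\langle f(y),f(x)\rangle$. Then $f$ and $f'$ are orthogonal to $f\circ\iota$. So $E_{-1}=\C f$ and $E_1=\C f\circ\iota$ define a real extended solution of degree $2d$. The line $E_0$ is a harmonic map $\R P^2\to\C P^2$ of area $d$.

For even $d\geq2$, take $f=(\sqrt{d-1},\sqrt d\,z,z^d)$. Then $\langle f(y),f(x)\rangle=d-1+dt+t^d$, which has a double zero at $t=-1$. For $d=j+2$ with $j\geq3$ odd, take
$$f=\Big((j-2)+(j+2)z^j,\ \ \sqrt{2(j^2-4)}\,z(1+z^j),\ \ z^2\big((j+2)+(j-2)z^j\big)\Big).$$
Then $\langle f(y),f(x)\rangle$ equals
$$\big(j-2+(j+2)t\big)^2+t^j\big(j+2+(j-2)t\big)^2+(j^2-4)(y^j+\bar x^j)(1+t)^2.$$
The sum of the first two terms vanishes at $t=-1$, and so does its derivative.
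\end{proof}

\subsection{Quaternionic projective spaces and the Cayley plane}
We have totally geodesic inclusions $\C P^n\subset\HH P^n$, which doubles areas, and $\HH P^2\subset\OO P^2$, which preserves them.

\begin{prop}\label{six}
No harmonic map of $\R P^2$ has area $6$ in $\OO P^2$ or in $\HH P^n$. Consequently, none has area $3$ in $\C P^n$.
\end{prop}

The proof reduces to a statement about curves for the group $F_4$. The coroot lattice of $F_4$ is the lattice $D_4$. Its fundamental coweights $H_1,\dots,H_4$, of which the first two belong to long simple roots, have square lengths $2,6,12,4$. For $\xi=H_4$ we have $r(\xi)=2$. The centralizer of $\xi$ has derived group $Spin(7)$, and $\g_1^\xi$ is the spin representation. On the real representation $\C^{26}$, the eigenvalues of $-\mathrm{i}\xi$ are $0,\pm1,\pm2$, and $\pm2$ are simple. The highest weight is $\frac12\langle\xi,\cdot\rangle$.

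\begin{lem}\label{f4}
There is no real extended solution $S^2\to\Omega_{H_4}(F_4)$ of degree $12$.
\end{lem}

\begin{proof}
Suppose that there is one. By (D1), its lowest eigenbundle in $\C^{26}$ is spanned by a polynomial $f=\sum f_iz^i$ of degree $6$. Put $K(x,y)=(f(x),f(y))$, for the invariant bilinear form. By reality, $(-1)^i\bar f_i=\kappa f_{6-i}$ for a constant $\kappa$. So $K\neq0$, and
\begin{equation}\label{sign}
\mbox{the coefficient of $x^{6-i}y^i$ in $K$ is $\kappa^{-1}(-1)^i|f_i|^2$.}
\end{equation}

We first compute $K$ near a point $z=0$, for any superhorizontal curve. Up to a non-vanishing scalar factor, $f=n(z)v$. Here $v$ is a lowest eigenvector, $n$ is holomorphic with values in $\exp(\g_1^\xi\oplus\g_2^\xi)$, and $A=n^{-1}n'$ lies in $\g_1^\xi$. Expand $n(x)^{-1}n(y)$ in iterated integrals. Only the fourth term pairs non-trivially with $v$. So, up to a non-vanishing factor,
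$$K(x,y)=\int_{x\leq t_1\leq\dots\leq t_4\leq y}\big(v,A(t_1)A(t_2)A(t_3)A(t_4)v\big)\,dt_1\cdots dt_4.$$

The integrand comes from a $Spin(7)$-invariant four-linear form on $\g_1^\xi$. Such a form is a combination of products of the invariant symmetric form $B$ and of the alternating Cayley form \cite{Sc}. The Cayley term is divisible by $\prod_{i<j}(t_i-t_j)$, so it contributes a multiple of $(x-y)^{10}$. With $q=B(A,A)$, we have
$$B(A(s),A(t))=\tfrac12\big(q(s)+q(t)\big)+O((s-t)^2).$$
It follows that $K=(x-y)^4M$, and that, up to non-vanishing factors:
\begin{enumerate}
\item[(i)] $M(x,x)=C\,q(x)^2$, for a universal constant $C$;
\item[(ii)] if $q\equiv0$, then $(x-y)^8$ divides $K$;
\item[(iii)] if $q(0)=0$, then $K=q'(0)^2P(x,y)$ plus terms of degree $\geq7$, for a universal homogeneous sextic $P$.
\end{enumerate}

To find $C$ and $P$, consider the subgroup $SL_3(\C)$ with highest coroot $H_4$. It acts on the subspace $\mathfrak{sl}_3(\C)\subset\C^{26}$ of traceless complex matrices in the exceptional Jordan algebra. The cubic $u=(1,z,z^3)$ and its dual $w=(2z^3,-3z^2,1)$ give a superhorizontal curve $u\otimes w$. For this curve,
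$$K=(x-y)^4(2x+y)(x+2y)=2x^6-3x^5y-6x^4y^2+\cdots.$$
Hence $C\neq0$, and $P$ is a non-zero multiple of this polynomial.

We return to our real curve. Since $K$ is non-zero of bidegree $(6,6)$, (ii) shows that $q\not\equiv0$. So $M(x,x)$ is a non-zero section of $\mathcal O(4)$. Its zeros have even order by (i), and they are permuted freely by $\iota$. After a rotation, they are double zeros at $0$ and $\infty$. By (iii), $M$ vanishes to second order at $(0,0)$ and at $(\infty,\infty)$. As $M$ has bidegree $(2,2)$, it is homogeneous of degree $2$. Thus $K$ is a non-zero multiple of $P$. But the coefficients of $x^6$ and $x^4y^2$ in $P$ have a negative ratio, which contradicts \eqref{sign}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{six}]
Both spaces are components of $P^{\mathrm{id}}=\{g\mid g^2=e\}$. Suppose that $E(\varphi)=6$. Then $c^2=e$, $\tau=\Ad\,c$ and $\langle\xi,\xi\rangle\leq6$.

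Let $N=\OO P^2$, and take a maximal torus containing $c$ and $\exp\R\xi$. Since $N$ has no unit sphere, $\sigma_p$ fixes every long root space. So a long root of $F_4$ is even on $\xi$ if its root space lies in $\mathfrak k_\tau$, and odd otherwise. As $\xi$ is canonical in $G^\tau$, the simple roots of $G^\tau$ which are long in $F_4$ vanish on $\xi$. There are three possibilities for $G^\tau$.

If $G^\tau=Sp(3)\cdot Sp(1)$, the long roots are $\pm2\epsilon_i$, which belong to $\mathfrak k_\tau$, and $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4$, which belong to $\mathfrak m_\tau$. So $\xi=(\xi_1,\xi_2,0)\in\mathfrak{sp}(3)$, with $\xi_1+\xi_2$ odd. The bound on $\langle\xi,\xi\rangle$ leaves only $\xi=(1,0,0)$. Then $\Phi=\Phi^0$ by Theorem \ref{pair} c), and $E(\varphi)$ is odd by \eqref{sp}.

If $G^\tau=Spin(9)$, then $\xi=(1,1,1,1)$. The image of $\Phi^0$ in $SO(9)$ is the real extended solution of the harmonic map $E_0:\R P^2\to S^8$. By uniqueness it is given by \eqref{twist}, so that $m=4$. Hence $E(\varphi)\geq\frac12\deg\Phi^0\geq10$.

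If $G^\tau=F_4$, then $\xi$ is $H_3$, $H_4$ or $H_3+H_4$. The bound leaves only $H_4$. Then $\Phi=\Phi^0$ by Theorem \ref{pair} c), which contradicts Lemma \ref{f4}. This settles the case of $\OO P^2$.

Now let $N=\HH P^n$ be the set of involutions in $Sp(n+1)$ which fix exactly one quaternionic line. Let $U_\pm$ be the eigenspaces of $c$. Then $G^\tau=Sp(U_+)\times Sp(U_-)$, and $\xi=(\xi_+,\xi_-)$. Since $\xi$ is canonical in $G^\tau$ and $\sum\xi_i^2\leq3$, its coordinates are $0$ or $1$, with $a\leq3$ ones. Moreover, each non-trivial factor has a zero coordinate.

The condition $c\exp\pi\xi\in N$ says that the number of zeros in $\xi_+$ plus the number of ones in $\xi_-$ equals one. So either $U_+=0$ and $a=1$, or $\xi_-=0$ and $\dim U_+=a+1$. In both cases $\xi$ lies in one factor, so $\g_2^\xi\subset\mathfrak k_\tau$ and $\Phi=\Phi^0$. By \eqref{sp}, $a=2$. Then $\varphi$ takes values in the projective plane of $U_+$. This is a copy of $\HH P^2\subset\OO P^2$, which we have excluded.
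\end{proof}

\section{Areas and homotopy classes}

Let $N$ be a simply connected irreducible symmetric space of compact type. We use some totally geodesic inclusions which can be read from the classification \cite{He}. The first two preserve our normalization of the metric.
\begin{enumerate}
\item[(A)] $N$ contains $SU(3)/SO(3)$ in two cases. The first is when $N$ is a group other than $Sp(n)$, $n\geq1$; then it contains a long root $SU(3)$. The second is when $\pi_2(N)=\Z_2$; then the long restricted roots have multiplicity one and contain a system of type $A_2$.
\item[(B)] If $N$ is Hermitian, and is neither $\C P^n$ nor $Sp(n)/U(n)$, then it contains $G_2(\C^4)$. This in turn contains $\C P^2$ and $S^4=\HH P^1$.
\item[(C)] The inclusions $G_2(\C^4)\subset G_2(\HH^4)$ and $SU(3)\subset SU(6)/Sp(3)$ double areas. The inclusions of $SU(6)/Sp(3)$ in $E_6/F_4$, and of $S^4$ in each space of the list \eqref{list}, preserve them.
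\end{enumerate}

\begin{thm}\label{areas}
The areas of the non-constant harmonic maps $\R P^2\to N$ are exactly those of Table \ref{table}.
\end{thm}

\begin{proof}
All areas are integers $\geq2$, by Theorem \ref{norm} and Corollary \ref{groups}. Row 1, and the lower bounds in rows 5, 6 and 7, follow from Corollaries \ref{groups} and \ref{lower}. Rows 2 and 3 follow from Theorem \ref{spheres}: $m=2$ gives the odd integers $\geq3$, $m=4$ gives the even integers $\geq10$, and larger $m$ give nothing new. Row 4 follows from Propositions \ref{cp} and \ref{six}.

In row 5, $S^4$ provides the odd integers $\geq3$, and $\C P^2$ provides $4$ and the even integers $\geq8$. The value $6$ is excluded by Proposition \ref{six}. Row 7 follows from Example \ref{lag}.

In row 8, the spaces in (A) are covered by Example \ref{wu}. For those in (B), $\C P^2$ provides all the required areas except $3$, and $S^4$ provides $3$. In row 6, the groups are covered by Example \ref{sp2}. For the other spaces of that row, $S^4$ provides the odd integers $\geq3$. The even integers $\geq4$ come from (C) and row 8.
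\end{proof}

\begin{thm}\label{exist}
Let $M$ be a closed surface with a conformal structure, and suppose that $N$ is neither $S^2$ nor $Q_3$. Then every homotopy class of maps $M\to N$ contains a harmonic map. For $M=\R P^2$ and $N=S^2$ or $Q_3$, the non-trivial class contains none.
\end{thm}

\begin{proof}
The last statement is row 1 of Table \ref{table}. The homotopy classes form the group $H^2(M,\pi_2(N))$, so we may assume that $\pi_2(N)\neq0$.

Let $M=\Sigma/\iota$ be non-orientable. Then there are two classes, and attaching a unit sphere interchanges them. For $SU(3)/SO(3)$ and $Sp(3)/U(3)$, apply Lemma \ref{poles} to Examples \ref{wu} and \ref{lag}, with two consecutive values of $j$. This gives harmonic maps in both classes. An inclusion which takes unit spheres to unit spheres is surjective on $\pi_2$. So the result follows when $\pi_2(N)=\Z_2$, and for $Sp(n)/U(n)$ with $n\geq3$.

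By (B), it remains to treat $\C P^2$. Choose $x\in H^1(M,\Z_2)$ with $x^2\neq0$, which is possible since $x^2=w_1x$. Minimizing the energy among maps with a given action on $\pi_1$ \cite{Le,SU}, we get a harmonic map $M\to\R P^2$ which induces $x$. Its composition with $\R P^2\subset\C P^2$ is harmonic. It pulls back the generator of $H^2(\C P^2,\Z_2)$ to $x^2$, so it lies in the non-trivial class.

The orientable case is an easy consequence of known constructions. There are holomorphic maps $M\to S^2$ of every large degree. If $\pi_2(N)=\Z_2$, we compose one of odd degree with a unit sphere. If $N$ is Hermitian of rank at least two, it contains a product of two unit spheres. A holomorphic map into one factor and an antiholomorphic map into the other then give any degree.

For $\C P^2$ we use the construction of \cite{EW2}. Let $u$ be a non-constant meromorphic function whose poles are simple, with polar divisor $D$. Let $x_1,\dots,x_j$ be distinct points which are neither poles nor critical points of $u$. For large $l$, Riemann--Roch gives a function $v$ with polar divisor $lD+\sum x_i$ such that $s=dv/du$ is regular at the critical points of $u$. The curve $[1:u:v]$ has degree $l\deg D+j$. Its dual $[v-us:s:-1]$ has degree $l\deg D+2j$. The harmonic map between them in the Frenet frame therefore has degree $j$. Complex conjugation gives the negative degrees.
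\end{proof}

\end{document}
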